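\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath}

\title[K-unstable Fano manifolds in almost every dimension]
{K-unstable Fano manifolds with the Picard number one in all but six dimensions above three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\ev}{\operatorname{ev}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

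\begin{document}

\maketitle

\begin{abstract}
We prove that K-unstable Fano manifolds with the Picard number one exist in every
dimension $n\geq 4$, with the possible exceptions $n=11$, $31$, $55$, $67$, $79$, $379$.
They can be chosen with stability threshold less than $4n^{-1/8}$.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{intro_section}

A \emph{Fano manifold} is a smooth complex projective variety $X$ whose anticanonical
divisor is ample. Odaka and Okada conjectured that such an $X$ is K-semistable whenever
its Picard number $\rho(X)$ is one \cite[Conjecture 5.1]{OO}. K.\ Fujita \cite{F17}
showed that the conjecture fails in dimensions four and five: the quintic del Pezzo
manifolds of these dimensions are K-unstable. Their stability thresholds $\delta(X)$ are
$25/27$ and $15/16$, by Liu and Wang \cite{LW}. Further counterexamples are the
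non-homogeneous horospherical manifolds with $\rho=1$, which were classified by
Pasquier \cite{Pas}. They are K-unstable by the work of Delcroix \cite{Del}. Hwang, Kim
and Park \cite{HKP} computed their thresholds and found a sequence along which the
threshold tends to zero.

We ask in which dimensions the conjecture fails. The following theorem answers this for
all $n\geq 4$ but six.

\begin{thm}\label{mainthm}
Let $n\geq 4$ be an integer with $n\notin\{11, 31, 55, 67, 79, 379\}$. Then there is a
K-unstable Fano manifold $X$ with $\dim X=n$ and $\rho(X)=1$. Moreover, $X$ can be
chosen so that $\delta(X)<4n^{-1/8}$.
\end{thm}

In particular, the infimum of $\delta(X)$ over $n$-dimensional Fano manifolds with
$\rho(X)=1$ tends to zero as $n$ goes to infinity through all integers.

\begin{remark}\label{known_rmk}
The dimensions of Pasquier's manifolds are $7$, $23$ and the numbers $k(k+2a-1)/2$,
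where $k\geq 2$ and $a\geq 2$ is even. This list misses infinitely many dimensions of
either parity. It contains no power of two, and no prime congruent to $3$ modulo $4$
other than $7$ and $23$.
\end{remark}

\begin{remark}\label{range_rmk}
The bound $n\geq 4$ is expected to be optimal. Smooth Fano threefolds with $\rho=1$ and
$(-K_X)^3\neq 18, 22$ are K-semistable by \cite[Theorem C]{AZ} and the known cases of
$\pr^3$, the quadric and the quintic del Pezzo threefold. See \cite{KLPZ} for degree
$22$. We have not been able to decide whether examples exist in the six dimensions
excluded from Theorem \ref{mainthm}.
\end{remark}

The proof uses two families, one containing each of Fujita's manifolds. His fivefold is
an odd symplectic Grassmannian. In Section \ref{section_section} we show that the
instability of such a Grassmannian survives a number of general hyperplane sections, and
we give an explicit range for this number (Theorem \ref{section_thm}). The range grows
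fast enough to bridge the gaps between the dimensions in Remark \ref{known_rmk}, up to
a finite list. His fourfold parameterizes the subspaces that are isotropic for a pencil
of skew forms. In Section \ref{pencil_section} we treat the analogous manifolds in
even dimensions, which removes the even numbers from that list. The remaining
arithmetic is done in Section \ref{proof_section}. As in \cite{F17}, we destabilize
by blowing up a submanifold.

We work over $\C$. We write $\G(V, k)$ for the Grassmannian of $k$-dimensional subspaces
of $V$ and $\sU$ for its tautological subbundle. On a subvariety of a Grassmannian, $L$
denotes the Pl\"ucker class $\det\sU^\vee$. We use the same letter for a divisor class
and its pullback. For an integer $x$, we put $T(x):=x(x-1)/2$.

\section{Preliminaries}\label{prelim_section}

\subsection{K-stability}

\begin{definition}\label{s_dfn}
Let $X$ be an $n$-dimensional Fano manifold with an ample divisor $L$, and let
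$S\subset X$ be a smooth subvariety of codimension at least two. Let $E$ be the
exceptional divisor of the blowup of $X$ along $S$. We put
\[
s(X; S):=\frac{1}{(L^{\cdot n})}\int_0^\infty\vol(L-tE)\,dt.
\]
\end{definition}

The \emph{stability threshold} $\delta(X)$ of \cite{FO, BJ} is the infimum, over all
prime divisors $F$ over $X$, of the log discrepancy of $F$ divided by
$\vol(-K_X)^{-1}\int_0^\infty\vol(-K_X-tF)\,dt$. We need the following consequence of
the valuative criterion. A form of part (1) appears in \cite[\S 3]{F17}.

\begin{thm}[{\cite{F19, Li, FO, BJ}}]\label{K_thm}
The manifold $X$ is K-semistable if and only if $\delta(X)\geq 1$. Assume that
$-K_X\sim\iota L$ and that $S$ has codimension $d$.
\begin{enumerate}
\item We have $\delta(X)\leq d/(\iota\cdot s(X; S))$.
\item For each $l\geq 1$, let $f_{l,1},\dots,f_{l,N_l}$ be a basis of $H^0(X, lL)$. Then
\[
s(X; S)\geq\limsup_{l\to\infty}\frac{1}{lN_l}\sum_{i=1}^{N_l}\ord_S(f_{l,i}).
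\]
\end{enumerate}
\end{thm}

For $n=7$ and $n=23$ we use known examples.

\begin{thm}[{\cite{Pas, Del}; see also \cite{HKP}}]\label{horo_thm}
The non-homogeneous horospherical manifolds with the Picard number one of types $G_2$
and $F_4$ are K-unstable Fano manifolds. Their dimensions are $7$ and $23$.
\end{thm}

Indeed, their automorphism groups are not reductive \cite{Pas}, while they carry
K\"ahler-Ricci solitons \cite{Del}. Hence their Futaki invariants do not vanish.

\subsection{Odd symplectic Grassmannians}\label{odd_section}

Fix an integer $k\geq 2$ and an even integer $a\geq 2$. Let $\bar V$ be a symplectic
vector space of dimension $2m:=2k+a-2$. Put $V:=\C u_0\oplus\bar V$, and extend the
symplectic form to a skew form $\omega$ on $V$ with kernel $\C u_0$. We consider the
following varieties of isotropic subspaces:
\begin{align*}
Y=Y_{k,a}&:=\{U\in\G(V, k)\mid\omega|_U=0\},\\
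Z&:=\{U\in Y\mid u_0\in U\},\\
Y'&:=\{W\in\G(\bar V, k)\mid\omega|_W=0\}.
\end{align*}
We identify $Z$ with the Grassmannian of isotropic $(k-1)$-dimensional subspaces
$\bar U\subset\bar V$. Put
\[
D:=T(k)+ka=T(k+a)-T(a).
\]
The variety $Y'$ is homogeneous, with $\rho(Y')=1$ and $\dim Y'=D-k$. Let $M$ be its
Pl\"ucker class. The next lemma is well known; we include the short proof.

\begin{lemma}[{\cite{Mih, Pas}}]\label{odd_lem}
The variety $Y$ is a Fano manifold of dimension $D$ with $\rho(Y)=1$ and
$-K_Y\sim(k+a)L$. The submanifold $Z$ has codimension $a$. The blowup $\tilde Y$ of $Y$
along $Z$ is a $\pr^k$-bundle over $Y'$. Its exceptional divisor $E$ is the variety of
isotropic flags $\bar U\subset W\subset\bar V$ of dimensions $k-1$ and $k$, and
$L-E\sim M$.
\end{lemma}

\begin{proof}
The form $\omega$ gives a section of $\bigwedge^2\sU^\vee$ on $\G(V, k)$ with zero locus
$Y$. Suppose that $\xi\in\bigwedge^2U$ annihilates the image of the differential of
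this section at $U\in Y$. Then the skew map $\xi\colon U^\vee\to U$ has its image in
$\C u_0$, so $\xi=0$. Thus $Y$ is smooth of the expected dimension $D$, and adjunction
gives $-K_Y\sim(k+a)L$.

Let $\tilde Y$ be the variety of pairs $(U, W)\in Y\times Y'$ with
$U\subset\C u_0\oplus W$. It is a $\pr^k$-bundle over $Y'$. The projection
$\tilde Y\to Y$ is surjective and is an isomorphism over $Y\setminus Z$. If $U\in Y$ is
not contained in $\bar V$, then
\[
U=\bar U+\C(u_0+w),\qquad\bar U:=U\cap\bar V,
\]
for a unique $w\in\bar U^\perp/\bar U$. Hence a neighborhood of $Z$ in $Y$ is the total
space of the rank $a$ bundle $\bar U^\perp/\bar U$ on $Z$, and $Z$ is its zero section.
A point of $\tilde Y$ over $U$ is a line $W/\bar U\subset\bar U^\perp/\bar U$ containing
$w$. So $\tilde Y$ is the blowup along $Z$, and $E$ is as stated. The natural map
$\det U\to\det W$ vanishes exactly along $E$, to order one. This gives $L-M\sim E$.
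Finally, $\rho(\tilde Y)=2$ implies $\rho(Y)=1$.
\end{proof}

\section{Linear sections of odd symplectic Grassmannians}\label{section_section}

We keep the notation of Section \ref{odd_section}. The following computation is
equivalent to one in \cite{HKP}.

\begin{lemma}\label{s_lem}
We have
\[
s(Y; Z)=\prod_{j=0}^{k-1}\frac{a+2j}{a+2j+1}>\sqrt{\frac{2a-1}{2a+4k-1}}.
\]
\end{lemma}

\begin{proof}
For $0\leq t\leq 1$, the divisor $L-tE=(1-t)L+tM$ is nef. Its volume is therefore
$v(t):=((L-tE)^{\cdot D})$. Since $v(1)=(M^{\cdot D})=0$, the volume vanishes for
$t\geq 1$. We have
\[
-v'(t)=D\cdot\bigl(((1-t)L+tM)^{\cdot D-1}\cdot E\bigr).
\]
The divisor $E$ is a flag variety of $\Sp(2m)$, and the restriction of $(1-t)L+tM$ to
it corresponds to the weight $\lambda=\varepsilon_1+\dots+\varepsilon_{k-1}+t\varepsilon_k$.
By Weyl's dimension formula, its degree is a positive constant times the product of
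$\langle\lambda,\alpha^\vee\rangle$ over the positive roots $\alpha$ outside the Levi
subgroup. The factors which depend on $t$ are:
\begin{itemize}
\item $1\pm t$, from the roots $\varepsilon_i\pm\varepsilon_k$ with $i<k$;
\item $t$, from $2\varepsilon_k$ and from the roots $\varepsilon_k\pm\varepsilon_j$ with
$k<j\leq m$.
\end{itemize}
As $2(m-k)+1=a-1$, the function $-v'(t)$ is a positive multiple of
$t^{a-1}(1-t^2)^{k-1}$. Integration by parts gives
\[
s(Y; Z)=\frac{\int_0^1t^{a}(1-t^2)^{k-1}dt}{\int_0^1t^{a-1}(1-t^2)^{k-1}dt}.
\]
The product formula now follows from
\[
\int_0^1t^{p-1}(1-t^2)^{k-1}dt=\frac{2^{k-1}(k-1)!}{p(p+2)\cdots(p+2k-2)}.
\]
For $x\geq 1$ we have $(x+1)^2(2x-1)=x^2(2x+3)-1$, and so
$x^2/(x+1)^2>(2x-1)/(2x+3)$. Multiplying these inequalities for
$x=a, a+2,\dots,a+2k-2$ gives the lower bound.
\end{proof}

We now pass to linear sections. Testing a complete intersection by a degeneration of
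the ambient manifold is an established method; see for example \cite{AD}. In our
situation the result has a closed form, because $L-E$ is pulled back from a variety of
dimension $D-k$.

\begin{thm}\label{section_thm}
Let $0\leq c\leq k$, and let $X\subset Y_{k,a}$ be the intersection of $c$ general
members of $|L|$. Then $X$ is a Fano manifold of dimension $T(k+a)-T(a)-c$ with
$\rho(X)=1$, and
\begin{equation}\label{delta_eq}
\delta(X)^2<\frac{a^2(2a+4k-1)}{(2a-1)(k+a-c)^2}.
\end{equation}
In particular, $X$ is K-unstable if the integer $\kappa:=k-c$ satisfies
\begin{equation}\label{crit_eq}
\kappa\bigl((2a-1)\kappa-2a\bigr)\geq 4a^2c.
\end{equation}
\end{thm}

\begin{proof}
Put $n:=D-c$ and $S:=Z\cap X$. We have $\dim Z=(k-1)(k/2+a)\geq k+1$. By Bertini's
theorem, $X$ and $S$ are smooth and irreducible, and $X$ meets $Z$ transversally. In
particular, $S$ has codimension $a$ in $X$, and $n\geq 3$. The theorem of Lefschetz
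gives $\rho(X)=1$, and adjunction gives $-K_X\sim(k+a-c)L$.

By transversality, the blowup of $X$ along $S$ is the inverse image of $X$ in
$\tilde Y$, and its exceptional divisor is the restriction of $E$. Since $L-tE$ is nef
for $0\leq t\leq 1$, we get
\begin{align*}
(L^{\cdot D})\cdot s(X; S)&\geq\int_0^1\bigl(L^{\cdot c}\cdot((1-t)L+tM)^{\cdot n}\bigr)dt\\
&=\frac{1}{n+1}\sum_{j=0}^n(L^{\cdot D-j}\cdot M^{\cdot j}),
\end{align*}
where the intersection numbers are taken on $\tilde Y$. We have $M^{\cdot j}=0$ for
$j>D-k$, and $n\geq D-k$. Hence the last sum does not depend on $c$. For $c=0$ the
inequality is an equality, so the sum equals $(D+1)(L^{\cdot D})\,s(Y; Z)$. Therefore
\[
s(X; S)\geq\frac{D+1}{n+1}\,s(Y; Z)\geq s(Y; Z).
\]
Theorem \ref{K_thm} (1) and Lemma \ref{s_lem} now give \eqref{delta_eq}. The last
assertion follows from the identity
\[
(2a-1)(\kappa+a)^2-a^2(2a+4\kappa+4c-1)=\kappa\bigl((2a-1)\kappa-2a\bigr)-4a^2c.\qedhere
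\]
\end{proof}

\begin{remark}\label{c0_rmk}
The condition \eqref{crit_eq} always holds for $c=0$. This recovers the known
instability of $Y_{k,a}$. The manifold $Y_{2,2}$ is the quintic del Pezzo fivefold.
\end{remark}

\section{Isotropic subspaces for a pencil of skew forms}\label{pencil_section}

Zero loci of two skew forms in a Grassmannian are called bisymplectic Grassmannians;
see \cite{Kuz, Ben} for forms on a space of even dimension. We need them for a space of
odd dimension. The notation $m$, $V$ is reset in this section.

Fix $m\geq 2$. Let $P_j$ be the space of polynomials in $\tau$ of degree at most $j$.
Put $A:=P_m^\vee$, $B:=P_{m-1}$ and $V:=A\oplus B$, so that $\dim V=2m+1$. Define skew
forms on $V$ by
\[
\omega_i\bigl((\alpha, b), (\alpha', b')\bigr):=\alpha(\tau^ib')-\alpha'(\tau^ib)
\qquad(i=0, 1).
\]
Let $X\subset\G(V, m)$ be the zero locus of the section $(\omega_0,\omega_1)$ of
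$(\bigwedge^2\sU^\vee)^{\oplus 2}$. It contains $S:=\G(A, m)\simeq\pr^m$. For $m=2$,
$X$ is the quintic del Pezzo fourfold and $S$ is the plane used in \cite{F17}.

Let $X^\circ\subset X$ be the open set of those $U$ with $U\cap A=0$. Such a $U$ is
the graph of a linear map $\varphi\colon B\to A$. Put
$x_{i,j}:=\varphi(\tau^i)(\tau^j)$ for $0\leq i\leq m-1$ and $0\leq j\leq m$. The graph
is isotropic for both forms if and only if
\[
x_{i,j}=x_{j,i}\quad\text{and}\quad x_{i,j+1}=x_{j,i+1}\qquad(0\leq i, j\leq m-1).
\]
This says that $x_{i,j}=x_{i+j}$ depends only on $i+j$. Thus $X^\circ\simeq\A^{2m}$
is the space of $m\times(m+1)$ Hankel matrices, with coordinates $x_0,\dots,x_{2m-1}$.

\begin{lemma}\label{pencil_lem}
$X$ is a Fano manifold of dimension $2m$ with $\rho(X)=1$ and $-K_X\sim 3L$.
\end{lemma}

\begin{proof}
Let $G\subset\GL(V)$ be the stabilizer of the pair $(\omega_0,\omega_1)$. For $z\in\C$,
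the kernel of $\omega_1-z\omega_0$ is spanned by the evaluation $\ev_z\in A$. An element
of $G$ preserves all these lines, and any $m+1$ of them span $A$. So it acts on $A$ by
a scalar, and on $V/A$ by the inverse scalar. If the scalar is one, then the element
has the form $(\alpha, b)\mapsto(\alpha+\varphi(b), b)$, where the graph of $\varphi$
lies in $X^\circ$. It follows that $\dim G=2m+1$. The orbit of $(\omega_0,\omega_1)$
thus has dimension $2m(2m+1)$, and so it is open in $(\bigwedge^2V^\vee)^{\oplus 2}$.
By Bertini's theorem for globally generated bundles, our section is transversal to the
zero section. Hence $X$ is smooth of pure dimension $2m$, and
$-K_X\sim(2m+1-2(m-1))L=3L$.

Let $\C^*$ act with weight one on $A$ and weight zero on $B$. Both forms are
semi-invariant for the same character, so $\C^*$ acts on $X$. A fixed point is a sum
$U=U_A\oplus U_B$ with $U_A\subset A$ and $U_B\subset B$. Put $j:=\dim U_B$. The part of
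positive weight in the tangent space of $\G(V, m)$ at $U$ is $\Hom(U_B, A/U_A)$, of
dimension $j(j+1)$. The part of positive weight in the normal space of $X$ is
$(\bigwedge^2U_B^\vee)^{\oplus 2}$, of dimension $j(j-1)$. So $T_UX$ has exactly $2j$
positive weights. The Bia{\l}ynicki-Birula decomposition \cite{BB} gives
\[
b_p(X)=\sum_Fb_{p-4j(F)}(F),
\]
where $F$ runs over the fixed components. The only component with $j=0$ is
$S\simeq\pr^m$. Therefore $b_0(X)=b_2(X)=1$.
\end{proof}

We describe the sections of $lL$ by the polytope
\[
\Delta:=\{u=(u_0,\dots,u_{2m-1})\in\R_{\geq 0}^{2m}\mid u_i+u_{i+1}\leq 1
\text{ for }0\leq i\leq 2m-2\},
\]
which is the chain polytope of a zigzag poset \cite{Sta}. We write $|u|:=\sum_iu_i$. The
two halves of the next proof adapt ideas from Conca's work on Hankel minors \cite{Con}
and from the work of Feigin and Stoyanovsky \cite{FS}.

\begin{lemma}\label{basis_lem}
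For $l\geq 1$, the space $H^0(X, lL)$ has a basis $\{f_u\}$, indexed by
$u\in l\Delta\cap\Z^{2m}$, such that $\ord_S(f_u)\geq lm-|u|$.
\end{lemma}

\begin{proof}
We trivialize $L$ on $X^\circ$ by the Pl\"ucker coordinate in $\bigwedge^mB^\vee$. Then
$H^0(X, lL)$ becomes a subspace of $\C[x_0,\dots,x_{2m-1}]$. The Pl\"ucker coordinates
become, up to sign, the minors of the matrix $(x_{i+j})$, the empty minor being $1$.
A minor of size $p$ comes from $\bigwedge^pA^\vee\otimes\bigwedge^{m-p}B^\vee$, so it
vanishes along $S$ to order at least $m-p$. We order the monomials $x^u$ by the weight
$w(u):=\sum_ii^2u_i$, breaking ties lexicographically.

Call a set $I\subset\{0,\dots,2m-1\}$ \emph{sparse} if it contains no two consecutive
integers. For such an $I$, take the minor with rows $\lfloor i/2\rfloor$ and columns
$\lceil i/2\rceil$, where $i\in I$. Both sequences are strictly increasing in $i$. By the
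rearrangement inequality, the diagonal term $\prod_{i\in I}x_i$ is the only term of
maximal weight in this minor.

Let $u\in l\Delta\cap\Z^{2m}$. We define sets $I_1,\dots,I_l$ by putting each even $i$
into the first $u_i$ sets and each odd $i$ into the last $u_i$ sets. These sets are
sparse, since $u_i+u_{i+1}\leq l$. Let $f_u$ be the product of the $l$ corresponding
minors. It has leading monomial $x^u$, and $\ord_S(f_u)\geq lm-|u|$. The $f_u$ are
linearly independent.

To see that they span, it suffices to show that the leading exponent $u$ of any nonzero
$f\in H^0(X, lL)$ lies in $l\Delta$. For $z\in\C$, the matrix $(z^{i+j})$ has rank one.
Hence the closure of any affine line in $X^\circ$ with direction
$(1, z,\dots,z^{2m-1})$ is a line in the Pl\"ucker space, and $f$ has degree at most $l$
on it. Writing $\partial_p:=\partial/\partial x_p$, we obtain
\begin{equation}\label{diff_eq}
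\Bigl(\sum_{p=0}^{2m-1}z^p\partial_p\Bigr)^{l+1}f=0\qquad\text{for all }z\in\C.
\end{equation}
Suppose that $u_i+u_{i+1}\geq l+1$ for some $i$. Choose an exponent $v\leq u$ which is
supported on $\{i, i+1\}$ and has $|v|=l+1$. Put $d:=\sum_ppv_p$. The coefficient
$\Theta$ of $z^d$ in the operator of \eqref{diff_eq} is a combination, with positive
coefficients, of all $\partial^{v'}$ with $|v'|=l+1$ and $\sum_ppv'_p=d$. For such a
$v'$,
\[
w(v')-w(v)=\sum_p(p-i)(p-i-1)v'_p,
\]
and this is positive unless $v'=v$. So for $v'\neq v$ the monomial $x^{u-v+v'}$ has
larger weight than $x^u$, and it does not occur in $f$. Thus the coefficient of
$x^{u-v}$ in $\Theta f$ is nonzero. This contradicts \eqref{diff_eq}.
\end{proof}

\begin{thm}\label{pencil_thm}
The Fano manifold $X$ is K-unstable.
\end{thm}

\begin{proof}
Let $\beta=(\beta_0,\dots,\beta_{2m-1})$ be the barycenter of $\Delta$. Theorem
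\ref{K_thm} (2) and Lemma \ref{basis_lem} give $s(X; S)\geq m-|\beta|$.

Put $u_{-1}=u_{2m}=0$. When the other coordinates of a point of $\Delta$ are fixed,
$u_i$ ranges over the interval $[0, 1-\max\{u_{i-1}, u_{i+1}\}]$. Hence
\[
2\beta_i=1-\frac{1}{\vol(\Delta)}\int_\Delta\max\{u_{i-1}, u_{i+1}\}\,du.
\]
In particular, for $0\leq j\leq m-1$ we have
\[
2\beta_{2j}\leq 1-\beta_{2j+1}\quad\text{and}\quad 2\beta_{2j+1}\leq 1-\beta_{2j}.
\]
The second inequality is strict for $j=0$, because $m\geq 2$ and $u_2>u_0$ on a subset
of $\Delta$ of positive measure. Adding all of them, we get $3|\beta|<2m$. Thus
$s(X; S)>m/3$. Since $S$ has codimension $m$ and $-K_X\sim 3L$, Theorem \ref{K_thm} (1)
gives $\delta(X)<1$.
\end{proof}

\section{Proof of Theorem \ref{mainthm}}\label{proof_section}

Fix $n\geq 4$. We attach to it integers $r$, $a$, $c$, $k$, $\kappa$ as follows. Let
$r$ be determined by $T(r-1)\leq n<T(r)$, so that $1\leq T(r)-n\leq r-1$. Let $a\geq 2$
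be the largest even integer with $T(a)\leq T(r)-n$. Put
\[
c:=T(r)-T(a)-n,\qquad k:=r-a,\qquad\kappa:=k-c.
\]
Since $T(a+2)-T(a)=2a+1$, we have $0\leq c\leq 2a$. A direct calculation gives
$\kappa=n-T(r-1)+T(a-1)$. Therefore
\begin{equation}\label{n_eq}
\kappa\geq T(a-1)\geq 0,\qquad n=T(\kappa+c+a-1)+\kappa-T(a-1).
\end{equation}

Assume that \eqref{crit_eq} holds. This is impossible for $\kappa=1$, and for
$\kappa=0$ it forces $c=0$ and $n=0$. So $k\geq\kappa\geq 2$, and Theorem
\ref{section_thm} gives a K-unstable Fano manifold of dimension $n$ with $\rho=1$.

We determine all $n$ for which \eqref{crit_eq} fails. Its left-hand side increases
with $\kappa$ for $\kappa\geq 1$, and its right-hand side is at most $8a^3$. If
$a\geq 8$, then $\kappa\geq T(a-1)\geq 5a/2$. The left-hand side is then at least
$(50a^3-45a^2)/4$, which exceeds $8a^3$. For $a=2$, $4$, $6$, the left-hand side is at
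least $8a^3$ as soon as $\kappa\geq 6$, $10$, $14$, respectively. The other cases are
listed in Table \ref{table}, where $n$ is computed by \eqref{n_eq}.

\begin{table}[ht]
\begin{tabular}{c|c|c|c|c|l}
$a$ & $4a^2$ & $\kappa$ & $\kappa((2a-1)\kappa-2a)$ & failing $c$ & $n$\\ \hline
$2$ & $16$ & $0$ & $0$ & $1$--$4$ & $1, 3, 6, 10$\\
 & & $1$ & $-1$ & $0$--$4$ & $2, 4, \mathbf{7}, \mathbf{11}, 16$\\
 & & $2$ & $4$ & $1$--$4$ & $8, 12, 17, \mathbf{23}$\\
 & & $3$ & $15$ & $1$--$4$ & $13, 18, 24, \mathbf{31}$\\
 & & $4$ & $32$ & $3, 4$ & $32, 40$\\
 & & $5$ & $55$ & $4$ & $50$\\ \hline
$4$ & $64$ & $3$ & $39$ & $1$--$8$ & $21, 28, 36, 45, \mathbf{55}, 66, 78, \mathbf{91}$\\
 & & $4$ & $80$ & $2$--$8$ & $37, 46, 56, \mathbf{67}, \mathbf{79}, 92, 106$\\
 & & $5$ & $135$ & $3$--$8$ & $57, 68, 80, 93, \mathbf{107}, 122$\\
 & & $6$ & $204$ & $4$--$8$ & $81, 94, 108, 123, \mathbf{139}$\\
 & & $7$ & $287$ & $5$--$8$ & $109, 124, 140, 157$\\
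 & & $8$ & $384$ & $7, 8$ & $158, 176$\\
 & & $9$ & $495$ & $8$ & $196$\\ \hline
$6$ & $144$ & $10$ & $980$ & $7$--$12$ & $231, 253, 276, 300, 325, 351$\\
 & & $11$ & $1199$ & $9$--$12$ & $301, 326, 352, \mathbf{379}$\\
 & & $12$ & $1440$ & $11, 12$ & $380, 408$\\
 & & $13$ & $1703$ & $12$ & $438$
\end{tabular}
\medskip
\caption{The cases in which \eqref{crit_eq} fails.}\label{table}
\end{table}

Every even $n\geq 4$ is covered by Lemma \ref{pencil_lem} and Theorem \ref{pencil_thm}.
By Remark \ref{c0_rmk}, the manifolds $Y_{2,a}$ cover every $n\geq 5$ with
$n\equiv 1\pmod 4$, and the manifolds $Y_{3,a}$ cover every $n\geq 9$ with
$n\equiv 3\pmod 6$. Only the entries congruent to $7$ or $11$ modulo $12$ are left.
They are printed in bold:
\[
7,\ 11,\ 23,\ 31,\ 55,\ 67,\ 79,\ 91,\ 107,\ 139,\ 379.
\]
Theorem \ref{horo_thm} covers $7$ and $23$. For $n=91$, $107$, $139$, we apply Theorem
\ref{section_thm} with
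\[
(k, a, c)=(7, 10, 0),\quad(8, 10, 1),\quad(8, 14, 1),
\]
respectively. In these cases \eqref{crit_eq} reads $791\geq 0$, $791\geq 400$ and
$1127\geq 784$. The six remaining numbers are those excluded in Theorem \ref{mainthm}.
This proves the first assertion.

If $n\leq 4^8$, then the bound on $\delta(X)$ follows from $\delta(X)<1$. Assume that
$n>4^8$, and let $X$ be the linear section given by the integers $k$, $a$, $c$ attached
to $n$. We have $r>\sqrt n>256$. From $T(a)\leq r-1$ we get
$a\leq\sqrt{2r}+1\leq\frac32\sqrt r$, and hence $c\leq 2a\leq r/2$. Moreover,
$a^2/(2a-1)\leq 2a/3$ and $2a+4k-1<4r$. By \eqref{delta_eq},
\[
\delta(X)^2<\frac{(2a/3)\cdot 4r}{(r/2)^2}=\frac{32a}{3r}\leq\frac{16}{\sqrt r}
<16\,n^{-1/4}.
\]
This completes the proof of Theorem \ref{mainthm}.

\begin{remark}\label{open_rmk}
All the manifolds used above have Fano index at least two. We do not know a K-unstable
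Fano manifold whose Picard group is generated by the canonical class. We also leave open
the question raised in \cite{F17}, whether a K-unstable Fano manifold $X$ can have
$b_{2i}(X)=1$ for all $0\leq i\leq\dim X$.
\end{remark}

\end{document}
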